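\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\E}{\mathbf{E}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]\textbf{#1:}}{$\Box$\end{trivlist}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Extremal Regular Hilberg Processes:\\ Optimal Constants and Mixing Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological entropy of a regular Hilberg process grows like $m^\beta$,
whereas its maximal repetition grows like $(\log n)^{1/\beta}$. D\k{e}bowski
constructed such processes and determined their Shannon block entropy up to a
power of $\log\log n$. We remove this factor and solve the underlying extremal
problem. If the topological entropy is at most $(B+o(1))m^\beta$, then the
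maximal repetition is asymptotically at least $(\log n/B)^{1/\beta}$, and the
block entropy is at most $(1+o(1))\beta B^{1/\beta}n/(\log n)^{1/\beta-1}$
along a subsequence. We construct a single binary process that attains both
constants as limits. Its ergodic components are mixing and have block entropy
asymptotic to $Bm^\beta$. A modification yields mixing processes with the same
growth of maximal repetition and any entropy rate in $(0,\log 2)$.
\end{abstract}

\section{Main ideas and results}

Let $\mu$ be a stationary measure on $\mathbb{A}^{\mathbb{N}}$, where
$\mathbb{A}$ is a finite alphabet. We write $\xi_i$ for the coordinates and
$\xi_{k:l}$ for blocks. Logarithms are natural unless a base is shown, and
$a_n\sim b_n$ means $a_n/b_n\to1$. The Shannon block entropy is
$H_\mu(m):=\E_\mu[-\log\mu(\xi_{1:m})]$ and the entropy rate is
$h_\mu:=\lim_m H_\mu(m)/m$. The maximal repetition $L(w)$ is the greatest
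length of a block that occurs twice in $w$, overlaps being allowed. The
topological entropy $H_{top}(m|w)$ is the logarithm of the number of distinct
blocks of length $m$ in $w$. Finally, $F:=\mu(\cdot|\mathcal{I})$ is the random
ergodic component of $\mu$, where $\mathcal{I}$ is the shift-invariant algebra.
The ergodic theorem gives
\begin{align}\label{HFHtop}
H_F(m)\le H_{top}(m|\xi_{1:\infty})\quad\text{almost surely}.
\end{align}
Mixing is always meant in the sense of ergodic theory. Throughout,
$\beta\in(0,1)$ and $\alpha:=1/\beta-1$.

\begin{definition}[\cite{D17}]
Measure $\mu$ is a \emph{regular Hilberg process with exponent $\beta$} if
almost surely $L(\xi_{1:n})=\Theta((\log n)^{1/\beta})$ and
$H_{top}(m|\xi_{1:\infty})=\Theta(m^\beta)$, with the lower bound on $L$ and
the upper bound on $H_{top}$ not depending on the realization.
\end{definition}

The notion comes from the statistics of natural language. Hilberg \cite{H90}
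conjectured a power law for the block entropy of texts, and a hyperlogarithmic
growth of maximal repetition was observed in \cite{D15}. D\k{e}bowski proved
that the definition is not void by means of his random hierarchical association
(RHA) processes.

\begin{theorem}[{\cite[Theorem 5]{D17}}]\label{thmOld}
The stationary mean $\mu$ of the RHA process with perplexities
$\lfloor\exp(2^{\beta n})\rfloor$ is a regular Hilberg process with exponent
$\beta$. It has $h_\mu=0$, an infinite entropy $H_\mu(\mathcal{I})$ of the
invariant algebra, and
\begin{align}\label{Old}
\frac{C_1n}{(\log n)^{\alpha}}\le H_\mu(n)\le
C_2n\left(\frac{\log\log n}{\log n}\right)^{\alpha}.
\end{align}
\end{theorem}

The two sides of (\ref{Old}) do not match, and the theorem gives no exact
constants. It also says nothing about mixing. The later multiperiodic processes
\cite{D23} have a power-law block entropy and a zero entropy rate, but they use
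an infinite alphabet and are not mixing, and \cite{D23} asks for an elementary
mixing example. Another problem, raised in \cite{D17}, is to obtain the same
growth of maximal repetition with a positive entropy rate. A construction of
Shields \cite{S92}, discussed in \cite{D18}, gives long repeats at a positive
entropy rate, but only as a lower bound along a subsequence.

Some of the ingredients are known separately in symbolic dynamics. Cassaigne
\cite{C03} built uniformly recurrent words of prescribed intermediate
complexity. Greenfeld, Moreira and Zelmanov \cite{GMZ} realized all
nondecreasing submultiplicative functions by strictly ergodic subshifts, up to
a linear factor and a rescaling of the argument. Mixing subshifts of very low
complexity appear in \cite{CPR}. To our knowledge, none of these constructions
controls the maximal repetition.

We begin with the limits on what any construction can achieve. Claim (i) below
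is the pigeonhole bound of \cite{D15,D17}. For the order of magnitude in claim
(ii), compare the counting estimates of Mauduit and Moreira \cite{MM}. What
matters here is the constant $\beta B^{1/\beta}$.

\begin{theorem}\label{thmUpper}
Suppose that $H_{top}(m|\xi_{1:\infty})\le\bar H(m)$ holds $\mu$-almost surely,
where $\bar H(m)\sim Bm^\beta$ is deterministic. Put
$r(n):=H_\mu(n)(\log n)^\alpha/n$. Then:
\begin{enumerate}
\item $L(\xi_{t+1:t+n})\ge(1-o(1))(\log n/B)^{1/\beta}$ almost surely,
uniformly in $t$ and in the realization.
\item $\limsup_n r(n)\le B^{1/\beta}$ and $\liminf_n r(n)\le\beta B^{1/\beta}$.
\item If $H_F(m)\sim Bm^\beta$ almost surely, then
$\limsup_n r(n)\le\beta B^{1/\beta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\bar H(m)<\log(n-m+1)$, then two blocks of length $m$ in $\xi_{t+1:t+n}$
coincide. This gives (i).

Let $d:=|\mathbb{A}|$ and let $Q$ be the Laplace estimator of order $m$. It is
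uniform on the first $m$ symbols. To a later symbol $x$ preceded by
$w\in\mathbb{A}^m$ it assigns probability $(N_{wx}+1)/(\sum_yN_{wy}+d)$, where
$N_{wy}$ counts the earlier occurrences of $wy$. If $wx$ occurs $n_x$ times in
$\xi_{1:n}$ and $n_w=\sum_xn_x$, then the factors belonging to $w$ multiply to
\[
\binom{n_w+d-1}{d-1}^{-1}\frac{\prod_xn_x!}{n_w!}\ge(n+1)^{-d}\prod_xF(x|w)^{n_x}.
\]
At most $e^{\bar H(m)}$ blocks $w$ occur. With
$\Delta(m):=\E_\mu[H_F(m+1)-H_F(m)]$ we obtain
\begin{align}\label{Laplace}
H_\mu(n)\le\E_\mu[-\log Q(\xi_{1:n})]\le n\Delta(m)+m\log d+de^{\bar H(m)}\log(n+1).
\end{align}
Every large $n$ can be paired with an $m$, and every large $m$ with an $n$, so
that $\bar H(m)\le\log n-\sqrt{\log n}$ and $Bm^\beta\sim\log n$. For such
pairs the last two terms of (\ref{Laplace}) are $o(n/(\log n)^\alpha)$, and
$Bm^{\beta-1}\sim B^{1/\beta}(\log n)^{-\alpha}$.

It remains to compare $\Delta(m)$ with $Bm^{\beta-1}$. The sequence $\Delta$ is
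nonincreasing, and $\sum_{j<m}\Delta(j)=\E_\mu H_F(m)\le\bar H(m)$ by
(\ref{HFHtop}). Hence $\Delta(m)\le\bar H(m)/m$ and
$\liminf_m\Delta(m)/(Bm^{\beta-1})\le\beta$, which proves (ii). In case (iii),
bounded convergence gives $\E_\mu H_F(m)\sim Bm^\beta$. Averaging $\Delta(j)$
over $(1-\epsilon)m\le j<m$ yields
$\limsup_m\Delta(m)/(Bm^{\beta-1})\le(1-(1-\epsilon)^\beta)/\epsilon$, and we
let $\epsilon\to0$.
\end{proof}

Claim (ii) applies to every regular Hilberg process. In particular, the lower
bound in (\ref{Old}) is the true order, and the process of Theorem \ref{thmOld}
satisfies $H_\mu(n)=\Theta(n/(\log n)^\alpha)$. Our main result is that one
process attains the bound on maximal repetition and the constant
$\beta B^{1/\beta}$ simultaneously.

\begin{theorem}\label{thmMain}
For all $\beta\in(0,1)$ and $B>0$ there is a binary regular Hilberg process
$\mu$ with the following properties.
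\begin{enumerate}
\item We have $h_\mu=0$ and, more precisely,
\[
H_\mu(n)\sim\beta B^{1/\beta}\frac{n}{(\log n)^{\alpha}}.
\]
\item Almost surely, and uniformly in $t\ge0$,
\[
H_{top}(m|\xi_{1:\infty})\sim H_F(m)\sim Bm^\beta,\qquad
L(\xi_{t+1:t+n})\sim\left(\frac{\log n}{B}\right)^{1/\beta}.
\]
The upper bound on $H_{top}$ and the lower bound on $L$ have deterministic
error terms. The error terms of the opposite bounds depend only on $F$.
\item Almost every ergodic component $F$ is mixing, whereas
$H_\mu(\mathcal{I})=\infty$.
\end{enumerate}
\end{theorem}

The components $F$ are thus mixing binary sources with a zero entropy rate and
a power-law block entropy. This is the combination sought in \cite{D23},
although our sources are less simple than the multiperiodic ones.

Theorem \ref{thmMain} also supplies the exact constant in
\cite[Theorem 7]{D17}, which complements the nonexistence of universal
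redundancy rates \cite{S93}. We measure code lengths in nats.

\begin{theorem}\label{thmCode}
Let $\mu$ be as in Theorem \ref{thmMain}. Every uniquely decodable code $C$
satisfies
\[
\E_\mu\frac{\E_F|C(\xi_{1:n})|}{H_F(n)}\ge(1-o(1))\,\beta B^{\alpha}\frac{n^{1-\beta}}{(\log n)^\alpha}.
\]
There is a code for which, almost surely, the ratio under the expectation is at
most $(1+o(1))\beta B^{\alpha}n^{1-\beta}/(\log n)^\alpha$.
\end{theorem}

\begin{proof}
For the first claim, combine $\E_\mu|C(\xi_{1:n})|\ge H_\mu(n)$ with the
deterministic bound $H_F(n)\le(B+o(1))n^\beta$. For the second, take the
Shannon code for $Q$ and apply the proof of Theorem \ref{thmUpper}(iii) to $F$
in place of $\mu$.
\end{proof}

The same construction settles the problem of a positive entropy rate, including
the uniformity of the lower bound on maximal repetition.

\begin{theorem}\label{thmPositive}
For all $\beta\in(0,1)$, $B>0$ and $h\in(0,\log2)$ there is a mixing binary
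process $\nu$ such that
\[
H_\nu(m)=hm+(B+o(1))m^\beta,\qquad
L(\xi_{t+1:t+n})\sim\left(\frac{\log n}{B}\right)^{1/\beta},
\]
the latter almost surely and uniformly in $t$ and in the realization.
\end{theorem}

Our processes are not RHA processes. We do not determine the constant in the
block entropy of the latter, nor whether they are asymptotically mean
stationary, as conjectured in \cite{D17}. The construction has three steps.

\textbf{Step 1:} Bits are produced by nonlinear feedback shift registers, a
classical device \cite{G67}, with random feedback tables. As in \cite{D23},
memory cells are revisited after delays that follow a power law. A block of
length $m$ then has about $m^\beta$ free bits. An observer who does not know
the tables sees a fair bit whenever a new table entry is used. Rare
perturbations make each register forget its content, whatever the tables are.

\textbf{Step 2:} Random blocks may repeat too early, as in the birthday
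paradox. However, in a window of the critical length no block occurs more than
polynomially many times. A greedy colouring, displayed at a sparse set of
positions, separates all these occurrences at a negligible cost in entropy.

\textbf{Step 3:} The symbols are encoded by binary words of two different
lengths, chosen by a clock of low complexity. This produces mixing. The idea of
mixing by spacers or by a time change goes back to Ornstein \cite{O72} and
Kochergin \cite{K73}.

Section \ref{secRegisters} defines the registers and Section \ref{secAux}
proves two estimates for them. Section \ref{secRepetition} carries out Step 2,
Section \ref{secEntropy} bounds the entropies, and Section \ref{secMixing}
carries out Step 3. Theorems \ref{thmMain} and \ref{thmPositive} are proved in
Section \ref{secMain}.

\section{Feedback registers}\label{secRegisters}

The construction depends on a parameter $b>0$, to be chosen in Section
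\ref{secMain}. Intervals of positions consist of integers.

\textbf{Levels and delays.} The \emph{phase} $\theta$ is a Haar distributed
$2$-adic integer. We discard the null event $\theta\in\mathbb{Z}$. The
\emph{level} $v(t)$ of a position $t\in\mathbb{Z}$ is the exponent of the
largest power of $2$ dividing $t+\theta$. For $k\ge1$, the positions of level
$k$ have density $2^{-k-1}$. We split them into \emph{classes} according to the
residue of $t+\theta$ modulo $q_k:=2^{k+1+\lfloor\log_2k\rfloor}$.

Cut the real interval $[2^{-k-1},2^{-k})$ into segments of length $1/q_k$ and
assign one segment to each class. If the segment begins at $x$, the positions
$t$ of the class get the \emph{delay} $\ell(t)$ equal to the least multiple of
$q_k$ that is at least $(b\beta/x)^{1/(1-\beta)}$. The positions $t\pm\ell(t)$
lie in the class of $t$. Since $q_k=o(2^{k/(1-\beta)})$ and $1/q_k=o(x)$, the
total density $\delta(y)$ of classes with a delay greater than $y$ satisfies
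\begin{align}\label{Delta}
\delta(y)\sim b\beta y^{\beta-1}\quad(y\to\infty).
\end{align}

\textbf{Bands.} For $i\ge i_0$, let the \emph{boundaries} $k_i$ be independent
and uniform on $\{i^2,\dots,i^2+i\}$. \emph{Band} $i$ consists of the positions
whose level lies in $[k_i,k_{i+1})$. Classes below the first band are ignored,
which does not affect (\ref{Delta}). With $\gamma:=\lceil2/\beta\rceil$, put
\begin{gather*}
m_i:=2^{k_i/(1-\beta)},\qquad N_i:=2^{\lceil\beta(i+3)^2/(1-\beta)\rceil},\\
D_i:=N_i^{\gamma},\qquad T_i:=N_i^{\gamma+3},\qquad \Pi_i:=2^{N_i}.
\end{gather*}
Up to constant factors, the delays in band $i$ lie between $m_i$ and $m_{i+1}$.
Uniformly in the boundaries,
\begin{align}\label{Scales}
\frac{m_{i+1}}{m_i}\to\infty,\quad m_{i+1}=m_i^{1+o(1)},\quad
N_i=m_i^{\beta+o(1)},\quad m_{i+2}^\beta=o(N_i).
\end{align}
For large $m$, let $i(m)$ be the index $i$ with $m_i\le m<m_{i+1}$.

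A position $s$ is \emph{live} at time $t$ if $s\le t<s+\ell(s)$. A class with
modulus $q$ and delay $\ell$ always has $\ell/q$ live positions. Hence band $i$
has a constant number $S_i$ of them, and $S_i=O(m_{i+1}^\beta)$ by
(\ref{Delta}). We take $i_0$ so large that, for all $i\ge i_0$ and all
boundaries, $S_i\le N_i$, $T_i$ divides $\Pi_i$, and the moduli of band $i$
divide $D_i$.

\textbf{Registers.} The register $R^i_t\in\{0,1\}^{S_i}$ stores one bit for
each position of band $i$ that is live at time $t$, in the order of positions.
It is obtained from $R^i_{t-1}$ by the following rules.
\begin{itemize}
\item If $t$ lies in band $i$, the bit of position $t-\ell(t)$ is removed, and
position $t$ receives the bit
\begin{align}\label{Feedback}
X_t:=R^i_{t-1}(t-\ell(t))\oplus\phi_i\big((t+\theta)\bmod T_i,\ \Gamma_t\big).
\end{align}
Here $\oplus$ is addition modulo $2$, and the \emph{context} $\Gamma_t$ lists
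the bits of $R^i_{t-1}$ at the live positions strictly between $t-\ell(t)$ and
$t$.
\item If $D_i$ divides $t+\theta$, in which case $t$ is not in band $i$, the
register receives the \emph{kick} $(j,e)=\kappa_i((t+\theta)\bmod\Pi_i)$. That
is, $e$ is added modulo $2$ to its $j$-th bit.
\item At all other times the register does not change.
\end{itemize}
Outside the bands we put $X_t:=0$. Given the boundaries, the values of the
\emph{tables} $\phi_i$ are fair bits, the values of $\kappa_i$ are uniform on
$\{1,\dots,S_i\}\times\{0,1\}$, and the initial contents $R^i_0$ are uniform.
All these values and $\theta$ are independent. We write $\mathcal{G}$ for the
collection of boundaries, tables and kicks.

Fix $\mathcal{G}$. Since the context stays in the register, every transition is
a bijection of $\{0,1\}^{S_i}$, and it depends on $t$ only through
$(t+\theta)\bmod\Pi_i$. Thus $R^i_t$ and $X_t$ are defined for all
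$t\in\mathbb{Z}$. The map $\tau:(\theta,(R^i_0)_i)\mapsto(\theta+1,(R^i_1)_i)$
on the set $\Omega$ of \emph{states} is invertible, preserves the uniform
measure, and shifts $(X_t)$. It induces a permutation of each finite set
$\Omega_j$ of reduced states $(\theta\bmod\Pi_j,(R^i_0)_{i\le j})$, and
\begin{align}\label{StateCount}
\log_2|\Omega_j|\le(j+1)N_j=m_j^{\beta+o(1)}.
\end{align}

\section{Auxiliary results}\label{secAux}

For an interval $I$, let $\partial^{\pm}I$ be the set of those $t\in I$ that
lie in a band and satisfy $t\pm\ell(t)\notin I$. The first proposition counts
them.

\begin{proposition}\label{propCount}
For intervals $I$ of length $m$ we have $|\partial^\pm I|\sim bm^\beta$. For
each $c>1$, at most $(c^{-\beta}+c^{\beta-1}+o(1))bm^\beta$ elements of
$\partial^\pm I$ have a delay outside $[m/c,cm]$. Both estimates are uniform in
$I$, $\theta$ and the boundaries.
\end{proposition}

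\begin{proof}
A class with modulus $q$ and delay $\ell$ contributes $\min(\ell,m)/q$
elements, with an error of at most $1$. There are $O(\log^2m)$ classes of level
at most $\log_2m$. The higher levels have total density below $1/m$ and at most
one position in $I$. Therefore
\[
|\partial^\pm I|=\int_0^m\delta(y)\,dy+O(\log^2m).
\]
Up to the same error, delays below $m/c$ contribute at most
$\int_0^{m/c}\delta(y)\,dy$, and delays above $cm$ contribute $m\delta(cm)$.
Now use (\ref{Delta}).
\end{proof}

The second proposition says that a register forgets its content quickly. It
holds for arbitrary tables.

\begin{proposition}\label{propForget}
Fix the boundaries, the tables, $\theta$ and $R^i_0$, so that only the kicks
are random. Let $t\ge0$ and $t+T_i\le t'\le\Pi_i$. Given the kicks received in
$(0,t]$, each value of $R^i_{t'}$ has probability at most $2^{1-S_i}$.
\end{proposition}

\begin{proof}
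The kicks received in $(0,\Pi_i]$ are independent, so $R^i_t$ is a Markov chain
in this range. Write $S=S_i$. The transition matrix of a kick is symmetric. Its
eigenvectors are the characters indexed by sets $E\subset\{1,\dots,S\}$, with
eigenvalues $1-|E|/S$. A kick therefore multiplies the Euclidean distance from
the uniform distribution by at most $1-1/S$. The other transitions are
permutations and preserve this distance. The distance is at most $1$ at time
$t$, and $(t,t']$ contains at least $T_i/D_i\ge S^2$ kicks. At time $t'$ it is
at most $(1-1/S)^{S^2}\le2^{-S}$.
\end{proof}

\section{Maximal repetition}\label{secRepetition}

For large $m$ and $i=i(m)$, let $V^m_t$ be the block $X_{t+1:t+m}$ with all
bits outside bands $i-1$, $i$, $i+1$ replaced by zeros. By Proposition
\ref{propCount} and (\ref{Scales}), there are deterministic integers
$G_m\sim bm^\beta$ such that these three bands contain at least $G_m+3$
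elements of $\partial^+I$ for every interval $I$ of length $m$. We first bound
the number of times a block can recur.

\begin{proposition}\label{propLoad}
For almost every $\mathcal{G}$ and all sufficiently large $m$ the following
holds for every state. Among the blocks $V^m_t$ at $2^{G_m}$ consecutive times
$t$, no word occurs more than $6mT_{i(m)+1}$ times.
\end{proposition}

\begin{proof}
Put $i=i(m)$ and $T=T_{i+1}$, so that $m\le T=m^{O(1)}$. Fix the boundaries,
the tables, an initial state in $\Omega_{i+1}$, and a word $w\in\{0,1\}^m$.
Consider the times $t\in[T,T+2^{G_m})$. Since $G_m=o(N_{i-1})$, they satisfy
$t+m\le\Pi_{i-1}$.

Condition on the kicks received in $(0,t-T]$ and in $(t,t+m]$. The three
registers are conditionally independent, and they obey the bound of Proposition
\ref{propForget} at time $t$. They obey it also at time $t+m$, because the
transitions in between are fixed bijections. The elements of
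$\partial^+(t,t+m]$ are live at time $t+m$. Their bits are the corresponding
outputs, modified by known kicks. Thus the event $V^m_t=w$ prescribes at least
$G_m+3$ register bits, and its conditional probability is at most
$2^3\cdot2^{-G_m-3}=2^{-G_m}$.

Now take $r$ of these times that are congruent modulo $2T$. By successive
conditioning, $w$ occurs at all of them with probability at most $2^{-rG_m}$.
Hence $w$ occurs at least $3m$ times in a given residue class with probability
at most
\[
\binom{2^{G_m}}{3m}2^{-3mG_m}\le\frac{1}{(3m)!}\le2^{1-3m}.
\]
There are $2T$ residue classes, $2^m$ words and, by (\ref{StateCount}),
$2^{o(m)}$ initial states. The union bound gives a total probability of at most
$2^{-2m+o(m)}$, which is summable. The Borel--Cantelli lemma completes the
proof, since any run of consecutive times can be moved to the one considered by
changing the initial state.
\end{proof}

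Next we separate the remaining occurrences by colours. For large $k$, put
\begin{gather*}
\mathcal{M}_k:=[k^32^k,(k+1)^32^{k+1}),\qquad
\sigma_k:=2^{k+1+\lceil2\log_2k\rceil},\\
j(k):=1+\max\{i(m):m\in\mathcal{M}_k\}.
\end{gather*}
Define a graph on $\Omega_{j(k)}$ by joining $z$ and $\tau^dz$ whenever
$V^m_0(z)=V^m_d(z)$ for some $m\in\mathcal{M}_k$ and $0<d<2^{G_m}$. The graph
has no loops, since $d<\Pi_{j(k)}$ and so $\tau^d$ changes the phase. By
Proposition \ref{propLoad}, for almost every $\mathcal{G}$ and all large $k$,
its degrees are at most
$\sum_{m\in\mathcal{M}_k}12mT_{i(m)+1}=2^{O(k)}$. The greedy algorithm, run in
a fixed order, then gives a proper colouring with at most $2^{k^2}$ colours.

If $\sigma_k$ divides $t+\theta$, the interval $(t,t+\sigma_k)$ contains at
least $k^2$ positions of level $k$. At the first $k^2$ of them, let the bits
$Y_s$ spell out the colour of the state at time $t$. All other $Y_s$ are zero,
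including those at any level for which the graph is undefined or the algorithm
needs more colours. Finally, let $M_t:=v(t)\bmod2$ and
\[
Z_t:=(X_t,M_t,Y_t)\in\{0,1\}^3.
\]
For each $\mathcal{G}$, we have $Z_t=Z_0\circ\tau^t$.

\begin{proposition}\label{propGap}
For almost every $\mathcal{G}$ there are integers $K_n$ with
$\log_2K_n\sim bn^\beta$ such that, for every state, any two occurrences of the
same block of length $n$ in $(Z_t)$ are at least $K_n$ apart.
\end{proposition}

\begin{proof}
For large $n$, put $m:=\lfloor n-n/\sqrt{\log n}\rfloor$ and $K_n:=2^{G_m}$.
Let $m\in\mathcal{M}_k$ and $i=i(m)$. Since $\sigma_k=\Theta(m/\log m)$, we
have $2\sigma_k\le m\le n-\sigma_k$. Suppose that
$Z_{s+1:s+n}=Z_{s+d+1:s+d+n}$ with $0<d<K_n$.

Let $2^j$ be the largest power of $2$ dividing $d$. If $2^j<\sigma_k$, then
$(s,s+n]$ contains a position of level $j+1$. Its translate by $d$ has level
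$j$, so the two bits $M$ differ, which is impossible. Hence $\sigma_k$ divides
$d$. Since $2^{k_{i+2}}=m^{1-\beta+o(1)}\le\sigma_k$, translation by $d$
preserves bands $i-1$, $i$, $i+1$.

Choose $t\in[s,s+\sigma_k)$ with $\sigma_k$ dividing $t+\theta$. Then
$V^m_t=V^m_{t+d}$, so the states at times $t$ and $t+d$ have different colours.
These colours are displayed at corresponding places of the two equal blocks, a
contradiction.
\end{proof}

\section{Topological entropy and Shannon block entropy}\label{secEntropy}

We now count the blocks that can occur for a fixed $\mathcal{G}$. The kicks and
the colours turn out to contribute only terms of lower order.

\begin{proposition}\label{propTop}
For every $\mathcal{G}$, the block $Z_{1:m}$ takes at most
$2^{(b+o(1))m^\beta}$ values as the state ranges over $\Omega$. The error term
does not depend on $\mathcal{G}$.
\end{proposition}

\begin{proof}
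We describe $Z_{1:m}$ with that many bits. Let $I=[1,m]$ and $i=i(m)$.

To describe $X_{1:m}$, first give $\theta\bmod T_{i+1}$, using $O(\log m)$
bits. This locates the classes and the kick times of bands $j\le i+1$. The
positions of all higher bands have delays greater than $m$, so we have also
located $\partial^-I$. Give $X_t$ for $t\in\partial^-I$, using
$(b+o(1))m^\beta$ bits. Then treat each of the $O(\log m)$ bands $j\le i+1$ as
follows.
\begin{itemize}
\item If $D_j\le m$, give $\theta\bmod\Pi_j$ and $R^j_0$. This determines the
output of the band and takes at most $2N_j\le2m^{\beta/2}$ bits.
\item If $D_j>m$, the band receives at most one kick in $I$. Give its value,
using $O(\log m)$ bits. For $t\in I\setminus\partial^-I$, all register bits
used in (\ref{Feedback}) belong to earlier positions of $I$. They are earlier
outputs, possibly modified by the known kick. So the output of the band is
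determined recursively.
\end{itemize}

To describe $M_{1:m}$, give $\theta\bmod2^l$, where $m\le2^l<2m$, and one more
bit for the only position of $I$ that may have level $l$ or higher.

To describe $Y_{1:m}$, put $k=\lfloor(1-\beta/2)\log_2m\rfloor$ and give the
initial state in $\Omega_{j(k)}$. By (\ref{StateCount}) this takes
$m^{\beta(1-\beta/2)+o(1)}$ bits. It determines all $Y_s$ of level at most $k$.
The $O(m^{\beta/2})$ remaining bits are given directly.
\end{proof}

When $\mathcal{G}$ is unknown, the entropy is much larger. The next proof is
the only place where the tables and the boundaries need to be random.

\begin{proposition}\label{propShannon}
With $\mathcal{G}$ and the state both random,
\[
H(X_{1:n})\ge(1-o(1))\,\beta(b\log2)^{1/\beta}\frac{n}{(\log n)^\alpha}.
\]
\end{proposition}

\begin{proof}
Call a position $t\in[1,n]$ of a band \emph{fresh} if the table entry used in
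(\ref{Feedback}) was not used at any time in $[1,t)$. Condition on the
boundaries, the kicks and the initial state. Then $X_{1:t-1}$ determines
whether $t$ is fresh, and it carries the same information as the table values
read before time $t$. If $t$ is fresh, $X_t$ is therefore a fair bit given
these data. The chain rule yields
\begin{align}\label{Fresh}
H(X_{1:n})\ge\log2\cdot\sum_{t=1}^nP(t\text{ is fresh}).
\end{align}

Fix $\epsilon\in(0,1)$ and $c>1$ with $c^{-\beta}+c^{\beta-1}<\epsilon/4$. Let
$m$ be the least integer with $bm^\beta\ge(1+\epsilon)\log_2n$. The classes
with delays in $[m/c,cm]$ have levels in an interval of bounded length near
$(1-\beta)\log_2m$. Only $O(1)$ boundaries $k_i$ can fall into this interval,
each with probability $O(1/i)$. So, with probability $1-o(1)$, all these
classes lie in a single band $i$. Assume that this is the case. Then
$\log_2n=O(m_{i+1}^\beta)=o(N_i)$, and hence $n\le\Pi_i$.

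Let $t\in[1,n]$ have a delay in $(m,cm]$. Its context includes the bits at all
elements of $\partial^+[t-m,t-1]$ with delays in $[m/c,cm]$. By Proposition
\ref{propCount}, the length of $\Gamma_t$ is at least
$(1-\epsilon/4)bm^\beta\ge(1+\epsilon/2)\log_2n$ for large $n$. If $t$ is not
fresh, then $\Gamma_t=\Gamma_{t'}$ for some $t'\in[1,t)$ with
$t'\equiv t\pmod{T_i}$. Now condition on the boundaries, the tables and the
initial state, and apply Proposition \ref{propForget} between times $t'-1$ and
$t-1$. Each such equality has probability at most $2n^{-1-\epsilon/2}$. So $t$
is fresh with probability at least $1-2n^{-\epsilon/2}$.

The number of these positions $t$ is
$n(\delta(m)-\delta(cm))+O(\log m)$, which exceeds
$(1-\epsilon)nb\beta m^{\beta-1}$ for large $n$. Moreover,
\[
\log2\cdot b\beta m^{\beta-1}\sim\beta(b\log2)^{1/\beta}\big((1+\epsilon)\log n\big)^{-\alpha}.
\]
We insert this into (\ref{Fresh}) and let $\epsilon\to0$.
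\end{proof}

\section{Mixing}\label{secMixing}

In this section $(\Omega',P,\tau)$ is any invertible probability-preserving
system that carries a $2$-adic phase $\theta$, with $\theta\circ\tau=\theta+1$,
and a process $Z_s=Z_0\circ\tau^s$ over a finite alphabet $\mathbb{B}$. Levels
are defined as before. We turn $(Z_s)$ into a binary process $(\xi_t)$.

\textbf{The clock.} For $k\ge0$, divide the circle $\mathbb{R}/\mathbb{Z}$ into
$2^{k+1}$ equal arcs. Let the function $g_k$ take on consecutive arcs the
values of a binary de Bruijn cycle of order $k+1$, that is, a cyclic word in
which each word of length $k+1$ occurs exactly once. Choose
\[
4^{-k-1}<\omega_k<(1+2^{-k})4^{-k-1}
\]
with $1,\omega_0,\omega_1,\dots$ linearly independent over $\mathbb{Q}$. Let
$\Phi_k$ be uniform points of the circle, independent of each other and of
$\Omega'$. Extend $\tau$ by $\Phi_k\mapsto\Phi_k+\omega_k$, and put
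\[
W_s:=g_k(\Phi_k+s\omega_k),\quad\text{where }k=v(s).
\]
Between consecutive positions of level $k$, the argument of $g_k$ advances by
between $1$ and $1+2^{-k}$ arc lengths. So, except with probability $k2^{-k}$,
the arguments at $k$ such positions fall into consecutive arcs. Consequently,
\begin{align}\label{Fair}
\parbox{0.85\textwidth}{given $\theta$, any $k$ consecutive clock bits of level
$k$ are within total variation distance $k2^{-k}$ of independent fair bits.}
\end{align}

\textbf{The code.} Choose an integer $a_0\ge2$ and distinct binary words
$u(z)$, $z\in\mathbb{B}$, of equal length, none containing $1^{a_0}$. Codeword
number $s$ is
\[
1^{a_0}\,0\,u(Z_s)\,0^{1+W_s}.
\]
Its length is $a+W_s$ for a constant $a$, and we put $\lambda:=a+1/2$. In a
concatenation of codewords, the occurrences of $1^{a_0}$ mark exactly their
beginnings.

To obtain a stationary process we use the usual tower. Add a coordinate
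$J\in[0,a+W_0)$, and let $\hat P$ be $1/\lambda$ times the product of the
previous measure and the counting measure in $J$. The map $\hat\tau$ increases
$J$ by one or, if this is impossible, applies $\tau$ and resets $J$ to zero. It
preserves $\hat P$. Since $W_0$ is a fair bit given the point of $\Omega'$,
$\hat P$ is a probability measure with marginal $P$ on $\Omega'$. In
particular, the law of $(Z_s)$ is unchanged. The \emph{encoded process}
$(\xi_t)$ is the concatenation of all codewords, placed so that $\xi_1$ is
letter $J+1$ of codeword $0$.

\begin{proposition}\label{propCode}
The block $W_{1:m}$ takes $\exp(O(\log^2m))$ values. Moreover, there are
deterministic integers $m_\pm\sim m/\lambda$ such that:
\begin{enumerate}
\item $\xi_{1:m}$ is determined by $J$ and $(Z_s,W_s)_{0\le s<m_+}$, and it
determines $Z_{1:m_-}$.
\item If a block of length $m$ occurs in $(\xi_t)$ twice at distance $d>0$,
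then a block of length $m_-$ occurs in $(Z_s)$ twice at a distance in $[1,d]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m\le2^l<2m$. The residue $\theta\bmod2^l$ determines the levels of all
positions in $[1,m]$ but at most one. For each $k<l$, the word
$(g_k(\Phi_k+s\omega_k))_{1\le s\le m}$ changes at most $m2^{k+1}$ times as
$\Phi_k$ goes around the circle. This proves the first claim.

Each $g_k$ has mean $1/2$. By equidistribution of irrational rotations, the
averages of $W_s$ over $n$ consecutive positions of level $k$ tend to $1/2$
uniformly. The levels $l$ and higher have density $2^{-l}$. Thus $n$
consecutive codewords have total length $(\lambda+o(1))n$, uniformly. We can
therefore choose $m_\pm$ so that a block of length $m$ beginning in codeword
$s$ contains codewords $s+1,\dots,s+m_-$ and ends before codeword $s+m_+$. The
marks $1^{a_0}$ allow us to read $Z_{s+1:s+m_-}$ from this block. Both (i) and
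(ii) follow.
\end{proof}

\begin{proposition}\label{propMixing}
If $(\Omega',P,\tau)$ is ergodic and all its eigenvalues are roots of unity,
then the encoded process is mixing.
\end{proposition}

\begin{proof}
The rotation of $(\Phi_k)_k$ is ergodic and shares no eigenvalue except $1$
with $\Omega'$. Hence their product is ergodic, and so is the tower over it.
Let $\psi$ and $\chi$ be indicator functions that depend only on $\xi_{-r:r}$,
where $r\ge1$, and put $\rho(t):=\E[\psi\cdot\chi\circ\hat\tau^t]$. It suffices
to prove
\begin{align}\label{Shear}
\rho(t+1)-\rho(t)\to0.
\end{align}
Indeed, (\ref{Shear}) gives $\rho(t)-N^{-1}\sum_{j<N}\rho(t+j)\to0$ for each
$N$. By the mean ergodic theorem, this average tends to $\E\psi\,\E\chi$ as
$N\to\infty$, uniformly in $t$.

Given a large $t$, let $k$ be the least integer with $t\le k2^k$. Then
$t>k2^k/4$. Call codeword $s$ \emph{special} if $v(s)=k$. Consecutive special
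codewords are $2^{k+1}$ codewords apart. By stationarity, a given letter
belongs to a special codeword with probability at most $2^{-k}$.

Let $\mathcal{F}$ be the algebra generated by all coordinates except $\Phi_k$.
On the event $v(0)\ne k$, the point $\Phi_k$ is uniform given $\mathcal{F}$. On
this event, let $\xi'$ be the sequence obtained by setting $W_s=0$ in all
special codewords while keeping codeword $0$ in place. It is
$\mathcal{F}$-measurable. Let $E\in\mathcal{F}$ be the event that $v(0)\ne k$
and no special codeword of $\xi'$ meets
\[
[-r,r]\cup[t-k-r,\,t+r+1].
\]
At most $k$ special codewords of $\xi'$ meet $[1,t+r+1]$. So passing from
$\xi'$ to $\xi$ moves the letters in this range by at most $k$ places to the
right. If $E$ fails, a special codeword of $\xi$ therefore meets
$[-r,r]\cup[t-k-r,t+r+1+k]$. Hence $\hat P(E^c)=O(k2^{-k})$.

On $E$, let $N$ be the number of special codewords of $\xi'$ between the two
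intervals. It is $\mathcal{F}$-measurable and satisfies
$k/(9a+9)\le N\le k$ for large $t$. Let $\Sigma$ be the sum of the clock bits
of these codewords. We have $\xi_j=\xi'_j$ for $|j|\le r$, and
\[
\xi_{t+j}=\xi'_{t+j-\Sigma}\quad\text{for }-r\le j\le r+1.
\]
Thus there is an $\mathcal{F}$-measurable random function
$\eta:\mathbb{Z}\to\{0,1\}$ such that on $E$
\[
\psi\cdot\chi\circ\hat\tau^t=\eta(\Sigma),\qquad
\psi\cdot\chi\circ\hat\tau^{t+1}=\eta(\Sigma-1).
\]
By (\ref{Fair}), the law of $\Sigma$ given $\mathcal{F}$ is within $k2^{-k}$ of
the binomial law with parameters $N$ and $1/2$. The total variation distance
between this binomial law and its shift by one is $O(N^{-1/2})$. Hence
$|\rho(t+1)-\rho(t)|=O(k^{-1/2})$, which proves (\ref{Shear}).
\end{proof}

\section{Main result}\label{secMain}

It remains to put the three steps together.

\begin{proof}[Proof of Theorem \ref{thmMain}]
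Choose a code as in Section \ref{secMixing} for $\mathbb{B}=\{0,1\}^3$, and
define $b$ by $b\log2=B\lambda^\beta$. Let $\Omega'$ be the space of pairs
consisting of $\mathcal{G}$ and a state. Let $\mu$ be the law of the encoded
process $\xi_{1:\infty}$.

We first identify the ergodic components. For fixed $\mathcal{G}$ and
$z\in\Omega$, let $P_{\mathcal{G},z}$ be the measure on $\Omega$ whose image in
each $\Omega_j$ is uniform on the cycle of $z$. As an inverse limit of cyclic
permutations, this system is ergodic and has only roots of unity as
eigenvalues. By Proposition \ref{propMixing}, its encoded process
$F_{\mathcal{G},z}$ is mixing. The uniform measure on $\Omega$ is the average
of the measures $P_{\mathcal{G},z}$, and $\lambda$ is the same for all of them.
So $\mu$ is the average of the measures $F_{\mathcal{G},z}$. By uniqueness of
the ergodic decomposition, these are its components.

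Propositions \ref{propTop} and \ref{propCode} give, almost surely,
\begin{align}\label{TopFinal}
H_{top}(m|\xi_{1:\infty})\le(b\log2+o(1))m_+^\beta+O(\log^2m)=(B+o(1))m^\beta,
\end{align}
with a deterministic error term. Theorem \ref{thmUpper}(i) now gives the lower
bound on $L$.

By Propositions \ref{propGap} and \ref{propCode}(ii), two occurrences of the
same block of length $m$ are at least $K_{m_-}$ apart, where
$\log K_{m_-}\sim Bm^\beta$. Hence $L(\xi_{t+1:t+n})<m$ for all $t$ whenever
$K_{m_-}\ge n$, which is the upper bound on $L$. For the same reason, the
events $\xi_{t+1:t+m}=w$ with $0\le t<K_{m_-}$ are almost surely disjoint.
Thus $F(w)\le1/K_{m_-}$ and $H_F(m)\ge\log K_{m_-}$. Together with
(\ref{HFHtop}) and (\ref{TopFinal}), this proves (ii) and shows that $\mu$ is a
regular Hilberg process.

By Propositions \ref{propCode}(i) and \ref{propShannon},
\[
H_\mu(n)\ge H(X_{1:n_-})\ge(1-o(1))\,\beta(B\lambda^\beta)^{1/\beta}\frac{n/\lambda}{(\log n)^\alpha}
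=(1-o(1))\,\beta B^{1/\beta}\frac{n}{(\log n)^\alpha}.
\]
Theorem \ref{thmUpper}(iii) gives the matching upper bound, so (i) holds.
Finally, $H_\mu(\mathcal{I})$ is at least the mutual information between
$\mathcal{I}$ and $\xi_{1:n}$. This equals $H_\mu(n)-\E_\mu H_F(n)$, which
tends to infinity, and (iii) follows.
\end{proof}

For a positive entropy rate we add independent noise, but we switch it off on
some long stretches.

\begin{proof}[Proof of Theorem \ref{thmPositive}]
There are $2^{j(a_0-1)}$ binary words of length $ja_0$ in which every $a_0$-th
letter is zero. Taking $a_0$ and $j$ large, we find a finite set $\mathbb{D}$
and a code for $\mathbb{B}=\{0,1\}^3\times\mathbb{D}$ with
$\log|\mathbb{D}|>h\lambda$. Again let $b\log2=B\lambda^\beta$. Fix a
$\mathcal{G}$ for which Proposition \ref{propGap} holds, and one measure
$P_{\mathcal{G},z}$.

Call a position $s$ \emph{quiet} if $(s+\theta)\bmod2^k<2^k/k^2$ for some
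$k\ge k'$. We take $k'$ so large that the probability $p$ of being quiet
satisfies $(1-p)\log|\mathbb{D}|>h\lambda$. Every interval of length $n$
contains a quiet run of length $\Omega(n/\log^2n)$.

The pattern of quiet positions in an interval of length $m$ takes $O(m^3)$
values. Indeed, let $m\le2^l<2m$. The runs with $k\le l$ are determined by
$\theta\bmod2^l$. The runs with $k>l$ begin at positions of level at least $l$,
and the interval contains at most one such position. So the union of these runs
within the interval is determined by two further endpoints.

Let $(\zeta_s)$ be an independent IID process over $\mathbb{D}$ with entropy
$h\lambda/(1-p)$ per symbol, and fix $d_0\in\mathbb{D}$. Put
$Z'_s:=(Z_s,d_0)$ if $s$ is quiet, and $Z'_s:=(Z_s,\zeta_s)$ otherwise. Let
$\nu$ be the law of the encoding of $(Z'_s)$. Multiplying by a Bernoulli shift
preserves ergodicity and adds no eigenvalues. So $\nu$ is mixing by Proposition
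\ref{propMixing}.

A repeat in $(Z'_s)$ is a repeat in $(Z_s)$, so the upper bound on $L$ follows
as before. It is now uniform in the realization because $\mathcal{G}$ is fixed.
Every window of length $n$ contains a stretch of length $\Omega(n/\log^2n)$
made of quiet codewords. The number of blocks of length $m$ in such a stretch
obeys (\ref{TopFinal}). The pigeonhole principle then gives the uniform lower
bound $(1-o(1))(\log n/B)^{1/\beta}$ on $L$.

Let $\mathcal{V}$ consist of $J$ and, for $0\le s<m_+$, of $Z_s$, $W_s$ and the
indicator that $s$ is quiet. Counting its values gives
$H(\mathcal{V})\le(B+o(1))m^\beta$. Given $\mathcal{V}$, the noise is still
IID. The block $\xi_{1:m}$ determines the noise symbols of the nonquiet
codewords that it contains, and it is determined by those of the nonquiet
codewords that it meets. By stationarity, the expected number of either is
$m(1-p)/\lambda+O(1)$. Hence $H(\xi_{1:m}|\mathcal{V})=hm+O(1)$. Since
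$Z_{1:m_-}$ is a function both of $\xi_{1:m}$ and of $\mathcal{V}$,
\[
H(Z_{1:m_-})+H(\xi_{1:m}|\mathcal{V})\le H_\nu(m)\le H(\mathcal{V})+H(\xi_{1:m}|\mathcal{V}).
\]
Proposition \ref{propGap} gives
$H(Z_{1:m_-})\ge\log K_{m_-}\sim Bm^\beta$. Therefore
$H_\nu(m)=hm+(B+o(1))m^\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D17} \L. D\k{e}bowski, Regular Hilberg processes: An example of
processes with a vanishing entropy rate, \emph{IEEE Trans. Inform. Theory} 63
(2017); arXiv:1508.06158.

\bibitem{H90} W. Hilberg, Der bekannte Grenzwert der redundanzfreien
Information in Texten -- eine Fehlinterpretation der Shannonschen Experimente?,
\emph{Frequenz} 44 (1990), 243--248.

\bibitem{D15} \L. D\k{e}bowski, Maximal repetitions in written texts: Finite
energy hypothesis vs.\ strong Hilberg conjecture, \emph{Entropy} 17 (2015),
5903--5919.

\bibitem{D23} \L. D\k{e}bowski, Multiperiodic processes: Ergodic sources with a
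sublinear entropy, arXiv:2302.09049.

\bibitem{S92} P. C. Shields, String matching: The ergodic case, \emph{Ann.
Probab.} 20 (1992), 1199--1203.

\bibitem{D18} \L. D\k{e}bowski, Maximal repetition and zero entropy rate,
\emph{IEEE Trans. Inform. Theory} 64 (2018); arXiv:1609.04683.

\bibitem{C03} J. Cassaigne, Constructing infinite words of intermediate
complexity, in \emph{Developments in Language Theory (DLT 2002)}, Lecture Notes
in Comput. Sci. 2450, Springer, 2003.

\bibitem{GMZ} B. Greenfeld, C. G. Moreira and E. Zelmanov, Complexity and
recurrence in infinite words and related structures, arXiv:2508.16840.

\bibitem{CPR} D. Creutz, R. Pavlov and S. Rodock, Measure-theoretically mixing
subshifts with low complexity, arXiv:2201.00489.

\bibitem{MM} C. Mauduit and C. G. Moreira, Complexity of infinite sequences
with zero entropy, \emph{Acta Arith.} 142 (2010), 331--346.

\bibitem{S93} P. C. Shields, Universal redundancy rates do not exist,
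\emph{IEEE Trans. Inform. Theory} 39 (1993), 520--524.

\bibitem{G67} S. W. Golomb, \emph{Shift Register Sequences}, Holden-Day, 1967.

\bibitem{O72} D. S. Ornstein, On the root problem in ergodic theory, in
\emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~2, 1972,
347--356.

\bibitem{K73} A. V. Kochergin, Time changes in flows and mixing, \emph{Izv.
Akad. Nauk SSSR Ser. Mat.} 37 (1973), 1275--1298.

\end{thebibliography}

\end{document}
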